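\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Tr}{\operatorname{Tr}}

\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of a delocalization transition]{An elementary
proof of the localization-delocalization transition for nonhomogeneous
random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shou and van Handel showed that the approximate top eigenvectors of an
$N\times N$ symmetric Gaussian matrix with any $d$-regular sparsity
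pattern undergo a transition at $d\sim\log N$: below this scale all of
them are localized, and above it some of them are delocalized. We give a
short, self-contained proof. The delocalized vector is produced by the
power method, and everything needed to analyze it, including the sharp
bound on the norm of the matrix, comes from one count of closed walks.
The proof uses no resolvents, free probability, or Gaussian
concentration inequalities.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvectors of a dense Gaussian matrix spread their mass over all
coordinates, while those of a diagonal one sit on a single coordinate.
Between these extremes, the behavior of the eigenvectors depends on
where the nonzero entries are placed. Shou and van Handel \cite{SvH}
discovered that this dependence disappears if one asks only for unit
vectors on which the norm of the matrix is nearly attained. Whether
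such a vector can be delocalized is decided by the number of nonzero
entries in a row.

The purpose of this note is to prove their theorem from first
principles. Our only tools are elementary facts about Gaussian
variables and Catalan numbers, together with Markov's inequality. No
result of random matrix theory is assumed.

\subsection{The sparse Gaussian model}

Let $G$ be an undirected graph on $[N]$ without multiple edges in which
every vertex has exactly $d\ge1$ neighbors. Loops are allowed, and a
loop at $x$ makes $x$ one of its own $d$ neighbors. Attach independent
standard Gaussian variables $g_{xy}=g_{yx}$ to the edges, and let
$$
	X_{xy}:=1_{x\sim y}\,g_{xy},\qquad\quad Y:=d^{-1/2}X.
$$
Both $G$ and $d$ may depend on $N$ in an arbitrary way. Limits are
taken as $N\to\infty$, and $a\ll b$ or $b\gg a$ stands for $a/b\to0$.
The letter $\gamma$ always denotes a standard Gaussian variable, and
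$C_k:=\frac{1}{k+1}\binom{2k}{k}$ is the $k$th Catalan number.

\subsection{Main result}

We adopt the definitions of \cite{SvH}.

\begin{defn}[Delocalization]
$D_{L,\kappa}$ is the set of unit vectors $v\in\R^N$ such that
$\sum_{x\in A}v_x^2\le\kappa^2$ whenever $A\subseteq[N]$ and
$|A|\le L$.
\end{defn}

\begin{defn}[Approximate top eigenvector]
We call a unit vector $v$ with $\|Xv\|_2\ge(1-\varepsilon)\|X\|$ a
\emph{$(1-\varepsilon)$-approximate top eigenvector} of $X$.
\end{defn}

Here is the main theorem of \cite{SvH}, with the value $\frac17$ for
the universal constant that is left unspecified there.

\begin{thm}[Localization-delocalization transition \cite{SvH}]
\label{thm:main}
Let $\varepsilon,\kappa,\nu$ be constants that do not depend on $N$.
\begin{enumerate}[(i)]
\item Suppose that $d\ll\log N$, $0<\varepsilon<1$, and
$0<\kappa<1-\varepsilon$. There is a sequence $\nu_N\to0$ such that,
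with probability $1-o(1)$, the set $D_{\nu_NN,\kappa}$ contains no
$(1-\varepsilon)$-approximate top eigenvector of $X$.
\item Suppose that $d\gg\log N$, $0<\kappa<1$, and
$0<\nu<\frac{\kappa^2}{7\log(e/\kappa)}$. There is a sequence
$\varepsilon_N\to0$ such that, with probability $1-o(1)$, the set
$D_{\nu N,\kappa}$ contains a $(1-\varepsilon_N)$-approximate top
eigenvector of $X$.
\end{enumerate}
\end{thm}

The difficulty lies in part (ii). The proof in \cite{SvH}, which is the
only earlier one we know of, draws a Gaussian vector whose covariance
is a spectral projection near the edge, and shows that the diagonal
entries of this projection are all of the same order. To do so, it
approximates the projection by integrals of the resolvent. These are
controlled by the intrinsic freeness theory of \cite{BBvH}, the matrix
Dyson equation with its uniqueness theorem, and Gaussian concentration.
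A further input, the sharp norm bound of Bandeira and van Handel
\cite{BvH}, is needed to locate the top of the spectrum.

We keep the idea of using a Gaussian vector whose covariance has a flat
diagonal, but we replace the projection by a power of the matrix. Let
$\xi$ be a standard Gaussian vector independent of $X$. Given $X$, the
coordinates of $Y^k\xi$ are Gaussian with variances $(Y^{2k})_{xx}$,
and we will see that for fixed $k$
$$
	(Y^{2k})_{xx}\approx C_k.
$$
As the right side does not depend on $x$, the vector $Y^k\xi$ is
delocalized. The same approximation shows that $Y$ stretches this
vector by a factor of about $(C_{k+1}/C_k)^{1/2}$, which is close to
$2$ for large $k$. It then remains to know that $\|Y\|\le2+o(1)$. Both
this bound and the approximation above come out of the count of walks
that proves
\begin{equation}
\label{eq:moments}
	C_k(d-1)^k\le\E(X^{2k})_{xx}\le C_k(d+2k)^k.
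\end{equation}

\begin{rmk}[Related work]
The power method with a random start is classical \cite{KW}, and local
linear combinations of i.i.d.\ Gaussian variables are used in
\cite{CGHV,HV} to construct approximate eigenvectors of regular graphs.
The semicircle law for the present model can be found in \cite{BGP}.

The encoding of a closed walk by a Dyck word goes back to Wigner, and
was developed for high moments by F\"uredi and Koml\'os \cite{FK} and
by Sinai and Soshnikov \cite{SS}. In particular, the principle that the
ways to leave a vertex along a used edge should be charged to earlier
arrivals at that vertex belongs to this line of work. We implement it
by a weight function, which makes it unnecessary to classify the walks.
Moment bounds comparable to the upper bound in \eqref{eq:moments} were
obtained in \cite{BvH} by comparison with a smaller Wigner matrix, and
sharper ones in \cite{BrvH}. The recent paper \cite{Fock} proves much
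more general norm bounds using creation and annihilation operators, of
which the opening and closing steps below are combinatorial
counterparts. Thus the estimate $\|Y\|\le2+o(1)$ is well known; the
point here is that one short argument yields it together with the
behavior of the diagonal entries.
\end{rmk}

\subsection{Outline}

Section~\ref{sec:loc} proves part (i) of Theorem~\ref{thm:main}. This
part was already simple in \cite{SvH}, and we follow the argument given
there, with direct computations in place of Gaussian concentration and
of the lower bound on $\E\|X\|$. Section~\ref{sec:walks} establishes
\eqref{eq:moments} and its two consequences. Section~\ref{sec:deloc}
applies them to the power method to prove part (ii).

\section{Proof of localization when
\texorpdfstring{$d\ll\log N$}{d<<log N}}
\label{sec:loc}

Localization occurs because $X$ stretches a flat vector by only
$O(\sqrt d)$, whereas its largest entry is of order $\sqrt{\log N}$.

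\begin{lem}
\label{lem:cube}
With probability $1-o(1)$, we have
$$
	\max_{\|w\|_\infty\le1}\|Xw\|_2\le4\sqrt{dN}
	\qquad\text{and}\qquad
	\|X\|\ge\sqrt{\log N}.
$$
\end{lem}

\begin{proof}
By convexity, the maximum is attained on $\{-1,1\}^N$. Fix $w$ in this
set. For $u\in\R^N$, the coefficient of $g_{xy}$ in
$\langle u,Xw\rangle$ is $u_xw_y+u_yw_x$ if $x\ne y$, and $u_xw_x$ if
$x=y$. Hence
$$
	\E\langle u,Xw\rangle^2\le
	2\sum_x\sum_{y\sim x}u_x^2=2d\|u\|_2^2.
$$
So $Xw$ is a centered Gaussian vector whose covariance matrix has
eigenvalues at most $2d$. Diagonalizing the covariance gives
$\E e^{\|Xw\|_2^2/8d}\le(\E e^{\gamma^2/4})^N=2^{N/2}$. By Markov's
inequality and a union bound, the first claim fails with probability at
most $2^N2^{N/2}e^{-2N}=o(1)$.

Next, $\|X\|\ge\max_{x,y}|X_{xy}|$. There are at least $N/2$
independent standard Gaussian entries, and each exceeds $\sqrt{\log N}$
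in absolute value with probability $q=N^{-1/2-o(1)}$. The second claim
thus fails with probability at most $e^{-qN/2}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Put $\delta:=1-\varepsilon-\kappa>0$ and
$\nu_N:=\frac{25d}{\delta^2\log N}=o(1)$, and suppose that the bounds
of Lemma~\ref{lem:cube} hold. Let $v\in D_{\nu_NN,\kappa}$. As $v$ is a
unit vector, the set $A=\{x:v_x^2>1/(\nu_NN)\}$ has at most $\nu_NN$
elements. Therefore $\|v1_A\|_2\le\kappa$, while
$\|v1_{A^c}\|_\infty\le(\nu_NN)^{-1/2}$. It follows that
$$
	\|Xv\|_2\le\kappa\|X\|+4\sqrt{d/\nu_N}
	=\kappa\|X\|+\tfrac45\delta\sqrt{\log N}
	<(1-\varepsilon)\|X\|,
$$
so $v$ is not a $(1-\varepsilon)$-approximate top eigenvector.
\end{proof}

\section{Moments and paired walks}
\label{sec:walks}

The moment $\E\gamma^m$ is the number of ways to split $m$ objects into
pairs: it vanishes for odd $m$, and equals $(m-1)!!$ for even $m$. By
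independence, it follows that for any edges $e_1,\ldots,e_{2k}$, the
expectation $\E[g_{e_1}\cdots g_{e_{2k}}]$ counts the pairings of
$[2k]$ in which paired indices carry the same edge. This is Wick's
formula, and it suggests the following notion.

\begin{defn}[Paired walk]
A \emph{paired walk} of length $2k$ at $x$ is a closed walk
$x=x_0\sim x_1\sim\cdots\sim x_{2k}=x$, together with a pairing of its
$2k$ steps in which paired steps traverse the same undirected edge.
\end{defn}

Expanding the matrix product, we obtain
$$
	\E(X^{2k})_{xx}=\#\{\text{paired walks of length $2k$ at $x$}\}.
$$
In each pair, call the earlier step \emph{opening} and the later one
\emph{closing}. An opening step is \emph{open} from the time it is
taken until its partner is taken. The \emph{pattern} of a paired walk
records which steps are opening and which are closing. It is a Dyck
word: there are $k$ steps of each kind, and no initial segment has more
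closing than opening steps. The number of such words is $C_k$.

\begin{prop}[Moment bounds]
\label{prop:moments}
For every $x\in[N]$ and $k\ge1$,
$$
	C_k(d-1)^k\le\E(X^{2k})_{xx}\le C_k(d+2k)^k.
$$
\end{prop}

\begin{proof}
Fix a Dyck word of length $2k$. We show that it is the pattern of at
least $(d-1)^k$ and at most $(d+2k)^k$ paired walks at $x$. Each of
these walks is built from $x$ by a unique sequence of choices of the
following kind. At an opening step, we move to a neighbor of the
current vertex. At a closing step, we select as its partner an open
step whose edge contains the current vertex, and cross that edge. A
sequence of the first $t$ choices will be called a \emph{history} of
length $t$.

\smallskip
\emph{Lower bound.}
At each opening step, move to any neighbor other than $x$. At each
closing step, retrace the most recent open step. Then the open steps,
in chronological order, always form a walk from $x$ to the current
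vertex that does not return to $x$. In particular, retracing is always
possible, and we end at $x$. This produces at least $(d-1)^k$ paired
walks, which we call \emph{plain}. Note for later use that a plain walk
is at $x$ only when no step is open.

\smallskip
\emph{Upper bound.}
Given a history with current vertex $u$, define for $y\in[N]$
$$
	n(y):=\#\{\text{ends of open steps at }y\}+1_{y=x}+1_{y=u},
$$
where a step along a loop has both of its ends at the same vertex.
Initially $n=2\cdot1_x$, where $1_x$ is the indicator of $\{x\}$. A
step from $u$ to $v$ changes $n$ by
\begin{align*}
	(1_u+1_v)+(1_v-1_u)&=2\cdot 1_v&&\text{if it is opening},\\
	-(1_u+1_v)+(1_v-1_u)&=-2\cdot 1_u&&\text{if it is closing}.
\end{align*}
Thus every $n(y)$ is a nonnegative even integer. Give the history the
weight
$$
	W:=\prod_{y\in[N]}(n(y)-1)!!,\qquad\text{where }(-1)!!:=1.
$$
We compare $W$ with the total weight of the one-step extensions of the
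history.

Suppose that the next step is opening. At most $k-1$ steps are open, so
$\sum_yn(y)\le2k$. Moving to $v$ multiplies the weight by $n(v)+1$, and
the total weight of the extensions is
$$
	W\sum_{v\sim u}(n(v)+1)\le(d+2k)W.
$$
Suppose instead that the next step is closing. By the definition of
$n$, at most $n(u)-1$ open steps have an end at $u$. Whichever one is
selected, the weight is divided by $n(u)-1$. The total weight of the
extensions is therefore at most $W$.

The empty history has weight $1$, and there are $k$ opening steps. So
the histories of length $2k$ have total weight at most $(d+2k)^k$. As
each has weight at least $1$, this also bounds their number.
\end{proof}

For fixed $k$ and large $d$, the two bounds show that almost all paired
walks are plain. This determines the diagonal entries of $Y^{2k}$
themselves, and not only their expectations.

\begin{cor}[Diagonal entries]
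\label{cor:diag}
If $d\to\infty$, then for every fixed $k\ge1$
$$
	\max_{x\in[N]}\E\big[((Y^{2k})_{xx}-C_k)^2\big]\to0.
$$
\end{cor}

\begin{proof}
By Wick's formula, $\E[((X^{2k})_{xx})^2]$ counts the paired walks of
length $4k$ at $x$ for which $x_{2k}=x$. Exactly $C_k^2$ of the
$C_{2k}$ patterns of length $4k$ leave no step open at time $2k$. A
plain walk with any other pattern has $x_{2k}\ne x$. Discarding these
walks, we get
\begin{equation}
\label{eq:second}
	\E\big[((X^{2k})_{xx})^2\big]\le
	C_{2k}(d+4k)^{2k}-(C_{2k}-C_k^2)(d-1)^{2k}.
\end{equation}
Hence $\E[((Y^{2k})_{xx})^2]\le C_k^2+o(1)$, while
$\E(Y^{2k})_{xx}=C_k+o(1)$ by Proposition~\ref{prop:moments}. Both
estimates are uniform in $x$, and expanding the square gives the claim.
\end{proof}

Taking the order of the moment proportional to $d$ instead, we obtain
the norm bound.

\begin{cor}[Norm]
\label{cor:norm}
For every $s>0$,
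$$
	\PP[\|Y\|\ge2e^s]\le Ne^{2-s^2d/2}.
$$
In particular, this probability is $o(1)$ if $s$ is fixed and
$d\gg\log N$.
\end{cor}

\begin{proof}
We have $\|Y\|^{2p}\le\Tr Y^{2p}$ and $C_p\le4^p$ for every integer
$p\ge1$. By Markov's inequality and Proposition~\ref{prop:moments},
$$
	\PP[\|Y\|\ge2e^s]\le N(1+2p/d)^pe^{-2ps}\le Ne^{2p^2/d-2ps}.
$$
The last exponent equals $\frac2d(p-\frac{sd}2)^2-\frac{s^2d}2$. Take
$p=\lceil sd/2\rceil$.
\end{proof}

\section{Proof of delocalization when
\texorpdfstring{$d\gg\log N$}{d>>log N}}
\label{sec:deloc}

For $0<\nu<1$ and $z\in\R^N$, write
$$
	M_\nu(z):=\frac1N\max_{|A|\le\nu N}\sum_{x\in A}z_x^2.
$$
We first check that this quantity is small for a Gaussian vector whose
variances are close to one on average. The correlations between the
coordinates play no role.

\begin{lem}[Mass of the largest coordinates]
\label{lem:mass}
Let $Z$ be a random vector with $Z_x\sim N(0,\sigma_x^2)$ for each
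$x\in[N]$. Then
$$
	\E M_\nu(Z)\le2\nu\log\frac e\nu+\frac1N\sum_x|\sigma_x^2-1|.
$$
\end{lem}

\begin{proof}
Let $t:=2\log\frac1\nu$. As $Z_x^2\le t+(Z_x^2-t)_+$, we have
$$
	M_\nu(Z)\le\nu t+\frac1N\sum_x(Z_x^2-t)_+.
$$
Moreover,
$\E(Z_x^2-t)_+=\E(\sigma_x^2\gamma^2-t)_+
\le\E(\gamma^2-t)_++|\sigma_x^2-1|$.
Finally, the tail bound $\PP[\gamma^2>r]\le e^{-r/2}$ gives
$\E(\gamma^2-t)_+\le\int_t^\infty e^{-r/2}\,dr=2\nu$.
\end{proof}

It remains to run the power method.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Put $\ell:=\log\frac e\kappa\ge1$ and $\nu_0:=\frac{\kappa^2}{7\ell}$.
Then $\log\frac e{\nu_0}=2\ell+\log\ell+\log7-1\le3\ell$. As
$\nu<\nu_0$ and $r\mapsto r\log\frac er$ is increasing on $(0,1]$, we
get $2\nu\log\frac e\nu\le\frac67\kappa^2$. We may therefore fix
$0<\theta<1$ such that
\begin{equation}
\label{eq:theta}
	2\nu\log\frac e\nu<\theta^2\kappa^2.
\end{equation}
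Fix also $0<\varepsilon<1$. Since $C_{k+1}/C_k=\frac{4k+2}{k+2}$ tends
to $4$ as $k\to\infty$, there is an integer $k\ge1$, depending only on
$\varepsilon$, with
\begin{equation}
\label{eq:k}
	C_{k+1}/C_k>4(1-\varepsilon)^2.
\end{equation}
Let $\xi$ be a standard Gaussian vector in $\R^N$ independent of $X$,
and define
$$
	Z:=C_k^{-1/2}\,Y^k\xi.
$$

\emph{The norm is nearly attained at $Z$.}
Fix $j\ge1$. Given $X$, the variable $\|Y^j\xi\|_2^2$ has mean
$\Tr Y^{2j}$ and variance $2\Tr Y^{4j}$, as one sees by diagonalizing
$Y$. Thus
\begin{equation}
\label{eq:length}
	\E\bigg[\bigg(\frac{\|Y^j\xi\|_2^2}N-C_j\bigg)^2\bigg]
	=\E\bigg[\bigg(\frac{\Tr Y^{2j}}N-C_j\bigg)^2\bigg]
	+\frac{2\,\E\Tr Y^{4j}}{N^2}.
\end{equation}
The first term on the right is $o(1)$ by Corollary~\ref{cor:diag} and
convexity, and the second is $O(1/N)$ by
Proposition~\ref{prop:moments}. The cases $j=k$ and $j=k+1$ give
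$$
	\frac{\|Z\|_2^2}N\to1,\qquad
	\frac{\|YZ\|_2^2}N\to\frac{C_{k+1}}{C_k}
	\qquad\text{in probability.}
$$
By \eqref{eq:k} and Corollary~\ref{cor:norm} with a sufficiently small
fixed $s$, the event
$$
	F:=\big\{\|Z\|_2^2\ge\theta N\text{ and }
	\|YZ\|_2\ge(1-\varepsilon)\|Y\|\|Z\|_2\big\}
$$
has probability $1-o(1)$. Applying Markov's inequality to
$\PP[F^c\,|\,X]$, we obtain
\begin{equation}
\label{eq:good}
	\PP[F\,|\,X]>\theta\qquad\text{with probability }1-o(1).
\end{equation}

\emph{The vector $Z$ is spread out.}
Given $X$, the coordinate $Z_x$ is a centered Gaussian variable with
variance $\sigma_x^2=(Y^{2k})_{xx}/C_k$. Corollary~\ref{cor:diag} shows
that $\frac1N\sum_x|\sigma_x^2-1|\to0$ in probability. By
Lemma~\ref{lem:mass} and \eqref{eq:theta}, we thus have
$\E[M_\nu(Z)\,|\,X]\le\theta^2\kappa^2$ with probability $1-o(1)$.
Markov's inequality yields
\begin{equation}
\label{eq:bad}
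	\PP[M_\nu(Z)>\theta\kappa^2\,|\,X]\le\theta
	\qquad\text{with probability }1-o(1).
\end{equation}

\emph{Conclusion.}
Whenever $X$ satisfies the inequalities in \eqref{eq:good} and
\eqref{eq:bad}, there is a value of $\xi$ for which $F$ occurs and
$M_\nu(Z)\le\theta\kappa^2$. For this value, $v:=Z/\|Z\|_2$ is a
$(1-\varepsilon)$-approximate top eigenvector of $X$, and
$$
	\max_{|A|\le\nu N}\sum_{x\in A}v_x^2
	=\frac{NM_\nu(Z)}{\|Z\|_2^2}\le\kappa^2.
$$
So for each fixed $\varepsilon$, the set $D_{\nu N,\kappa}$ contains a
$(1-\varepsilon)$-approximate top eigenvector with probability
$1-o(1)$. Choose $N_2<N_3<\cdots$ such that for $\varepsilon=\frac1m$
this probability is at least $1-\frac1m$ for all $N\ge N_m$. The
theorem then holds with $\varepsilon_N:=\frac1m$ for
$N_m\le N<N_{m+1}$.
\end{proof}

\begin{rmk}[A rate]
Theorem~\ref{thm:main} asserts no rate for $\varepsilon_N$, but the
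proof in \cite{SvH} works with an explicit spectral window, at distance
$(\frac{\log N}d)^{1/17}$ from the edge. A rate at least as good
results from taking $k=\lfloor d^{1/4}\rfloor$ above. Indeed, as $C_j$
is of order $4^jj^{-3/2}$, Proposition~\ref{prop:moments} and
\eqref{eq:second} give
$$
	\E\big[((Y^{2j})_{xx}/C_j-1)^2\big]
	=O\bigg(\frac{C_{2j}}{C_j^2}\,\frac{j^2}d\bigg)=O(d^{-1/8})
	\qquad\text{for }j\in\{k,k+1\}.
$$
Since $N\ge d$, the quantity \eqref{eq:length} divided by $C_j^2$ obeys
the same bound. Hence $\|Y^j\xi\|_2^2/(NC_j)$ is within $d^{-1/17}$ of
$1$ with probability $1-o(1)$. Using $C_{k+1}/C_k=4-O(d^{-1/4})$ and
Corollary~\ref{cor:norm} with $s=2(\frac{\log N}d)^{1/2}$, the rest of
the proof goes through with
$\varepsilon_N=O\big(d^{-1/17}+(\frac{\log N}d)^{1/2}\big)$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BBvH}
A.~S. Bandeira, M.~T. Boedihardjo, and R.~van Handel.
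Matrix concentration inequalities and free probability.
\emph{Invent. Math.}, 234:419--487, 2023.

\bibitem{Fock}
A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang.
Matrix concentration and equivalent operators on Fock spaces.
Preprint arXiv:2610.01982, 2026.

\bibitem{BvH}
A.~S. Bandeira and R.~van Handel.
Sharp nonasymptotic bounds on the norm of random matrices with
independent entries.
\emph{Ann. Probab.}, 44:2479--2506, 2016.

\bibitem{BGP}
F.~Benaych-Georges and S.~P\'ech\'e.
Largest eigenvalues and eigenvectors of band or sparse random matrices.
\emph{Electron. Commun. Probab.}, 19, 2014.

\bibitem{BrvH}
T.~Brailovskaya and R.~van Handel.
Extremal random matrices with independent entries and matrix
superconcentration inequalities.
arXiv:2401.06284, 2024.

\bibitem{CGHV}
E.~Cs\'oka, B.~Gerencs\'er, V.~Harangi, and B.~Vir\'ag.
Invariant Gaussian processes and independent sets on regular graphs of
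large girth.
\emph{Random Structures Algorithms}, 47:284--303, 2015.

\bibitem{FK}
Z.~F\"uredi and J.~Koml\'os.
The eigenvalues of random symmetric matrices.
\emph{Combinatorica}, 1:233--241, 1981.

\bibitem{HV}
V.~Harangi and B.~Vir\'ag.
Independence ratio and random eigenvectors in transitive graphs.
\emph{Ann. Probab.}, 43:2810--2840, 2015.

\bibitem{KW}
J.~Kuczy\'nski and H.~Wo\'zniakowski.
Estimating the largest eigenvalue by the power and Lanczos algorithms
with a random start.
\emph{SIAM J. Matrix Anal. Appl.}, 13:1094--1122, 1992.

\bibitem{SvH}
L.~Shou and R.~van Handel.
A localization-delocalization transition for nonhomogeneous random
matrices.
\emph{J. Stat. Phys.}, 191, Paper No.~26, 2024. arXiv:2307.16011.

\bibitem{SS}
Ya.~Sinai and A.~Soshnikov.
Central limit theorem for traces of large random symmetric matrices with
independent matrix elements.
\emph{Bol. Soc. Brasil. Mat.}, 29:1--24, 1998.

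\end{thebibliography}

\end{document}
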